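\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mK}{\mathit{m}\K}
\newcommand{\mV}{\mathit{m}\V}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\bo}{\Box}
\newcommand{\di}{\Diamond}
\newcommand{\eq}{\approx}
\newcommand{\seq}{\Rightarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\zr}{\mathrm{f}}
\newcommand{\FLe}{\ensuremath{\mathrm{FL_e}}}
\newcommand{\FLew}{\ensuremath{\mathrm{FL_{ew}}}}
\newcommand{\fosc}[1]{\vDash^{\forall}_{#1}}
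\newcommand{\down}{{\downarrow}}

\title{Axiomatizing One-Variable Lattice-Valued Logics\\ without Superamalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cintula, Metcalfe, and Tokuda have shown that a few S5-like equations axiomatize the one-variable fragment of the first-order logic over any variety of lattice-based algebras with the superamalgamation property. This paper axiomatizes the fragment over an arbitrary universal class of such algebras, with no amalgamation or completion hypothesis, by means of a substitution rule with a side condition. The equations alone are shown to suffice under a strictly weaker, symmetric form of superamalgamation. For varieties of bounded algebras that are canonical, are locally finite, or have only order-preserving operations, this condition is also necessary. Finally, it is proved that the rule cannot in general be traded for finitely many axioms: the one-variable fragment of first-order monoidal t-norm logic has no axiomatization by equations or quasi-equations in finitely many variables.

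\medskip\noindent
\emph{Keywords:} One-Variable Fragment, Lattice-Valued Logics, Substructural Logics, Functional Representation, Superamalgamation, Non-Finite Axiomatizability.
\end{abstract}

\section{Introduction}

Reading $(\forall x)$ as $\bo$ and $(\exists x)$ as $\di$ turns the formulas of a first-order logic that use only the variable $x$ into modal formulas. A proof of such a formula may need further variables, so axiomatizing the resulting modal logic is a separate problem from axiomatizing the first-order logic. Solutions are known for classical logic~\cite{Hal55}, intuitionistic logic~\cite{Bul66,BH02}, various intermediate logics~\cite{OS88,CR15}, and \L ukasiewicz logic~\cite{Rut59,CCDR21}.

The first general solution is due to Cintula, Metcalfe, and Tokuda~\cite{CMT22}. They associate with each class $\K$ of algebras with a lattice reduct a class $\mK$ of S5-like modal expansions. Extending an argument of Bezhanishvili and Harding~\cite{BH02}, they represent all members of $\mK$ as algebras of functions, provided that $\K$ is closed under subalgebras and direct limits, admits regular completions, and has the superamalgamation property. For a variety $\V$ of this kind, the equations defining $\mV$ therefore axiomatize the one-variable fragment. In~\cite{CMT24} the same authors dispense with regular completions by allowing structures over incomplete algebras. This is the most general result known to us. However, superamalgamation is a severe restriction: it holds for only eight varieties of Heyting algebras~\cite{Mak77}. Moreover, first-order fuzzy logics are defined over classes of chains, which are not varieties.

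In this paper, we treat all universal classes. After fixing notation in Section~\ref{s:prelim}, we introduce in Section~\ref{s:general} a calculus whose one unusual rule replaces a sentence letter by an arbitrary formula. We prove that, for every universal class, it describes exactly the functional algebras (Theorem~\ref{t:main}) and axiomatizes the one-variable fragment (Corollary~\ref{c:main}). The proof is a Henkin construction. Rules with side conditions on variables have a long history in modal logic~\cite{Gab81}, and were used by Venema~\cite{Ven95} for finite-variable fragments of classical logic.

In Section~\ref{s:criterion}, we ask when the rule can be omitted. It suffices that each algebra can be superamalgamated \emph{with itself} over each subalgebra (Theorem~\ref{t:sufficient}), which strictly extends the representation theorems of~\cite{CMT22,CMT24}. For three broad families of varieties we prove the converse (Theorem~\ref{t:criterion}). In Section~\ref{s:substructural}, we specialize to substructural logics. Here the criterion becomes Craig interpolation, and the calculus reduces to one rule in the ordinary modal language. In particular, we axiomatize the one-variable fragment of the first-order version of the monoidal t-norm logic $\mathsf{MTL}$ of Esteva and Godo~\cite{EG01}.

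Finally, we show in Section~\ref{s:nonfinite} that this last fragment has no finite axiomatization of the usual kind (Theorem~\ref{t:nonfinite}). Hence no finite list of additional axioms could do the work of our rule. The result also answers negatively, for $\mathsf{MTL}$, the question suggested by~\cite[Section~7]{CMT22} of whether the axiomatization known for \L ukasiewicz logic carries over to other semilinear logics.

\section{One-Variable Logics and Functional Algebras}\label{s:prelim}

We recall the framework of~\cite{CMT22,CMT24}. Fix an algebraic signature $\lang$ containing binary symbols $\land$ and $\lor$. An \emph{$\lang$-lattice} is an $\lang$-algebra in which these are lattice operations, and $\alpha\le\beta$ abbreviates $\alpha\land\beta\eq\alpha$. We write $\overline{\K}$ for the class of complete members of a class $\K$ of $\lang$-lattices. If each member of $\K$ has an embedding into a member of $\overline{\K}$ that preserves all existing meets and joins, then $\K$ \emph{admits regular completions}.

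An \emph{m-$\lang$-lattice} is an $\lang$-lattice with additional unary operations $\bo,\di$ satisfying
\begin{gather*}
\bo x\le x\le\di x,\qquad \bo(x\land y)\eq\bo x\land\bo y,\qquad \di(x\lor y)\eq\di x\lor\di y,\\
\bo\di x\eq\di x,\qquad \di\bo x\eq\bo x,\qquad \bo{\star}(\bo x_1,\dots,\bo x_n)\eq{\star}(\bo x_1,\dots,\bo x_n)\quad({\star}\in\lang).
\end{gather*}
Those with $\lang$-reduct in $\K$ form the class $\mK$. A subalgebra $\alg A_0$ of an $\lang$-lattice $\alg A$ is \emph{relatively complete} if for each $a\in A$ there are a greatest element of $A_0$ below $a$ and a least element of $A_0$ above $a$.

\begin{lemma}[{\cite[Section~3]{CMT22}}]\label{l:rc}
In any m-$\lang$-lattice $\alg A$, the common range $\bo A$ of $\bo$ and $\di$ forms a relatively complete subalgebra $\bo\alg A$ of the $\lang$-reduct, and
\[
\bo a=\max\{c\in\bo A\mid c\le a\},\qquad \di a=\min\{c\in\bo A\mid a\le c\}.
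\]
Conversely, every relatively complete subalgebra of an $\lang$-lattice defines an m-$\lang$-lattice in this way.
\end{lemma}

An m-$\lang$-lattice $\alg A$ is \emph{$\K$-functional} if there are $\alg C\in\K$ and a non-empty family of $\lang$-homomorphisms $h_w\colon\alg A\to\alg C$ ($w\in W$) that separates the elements of $A$ and satisfies
\begin{equation}\label{e:functional}
h_u(\bo a)=\bigwedge_{w\in W}h_w(a),\qquad h_u(\di a)=\bigvee_{w\in W}h_w(a)\qquad(a\in A,\ u\in W).
\end{equation}
We may then regard $\alg A$ as an algebra of functions from $W$ to $C$. The class $\Fn(\K)$ of $\K$-functional algebras is closed under subalgebras, and $\Fn(\V)\subseteq\mV$ for any variety $\V$. If $\alg C$ is complete, then~\eqref{e:functional}, applied to the projections, makes all of $\alg C^W$ an m-$\lang$-lattice, called \emph{full functional}. If $\K$ admits regular completions, then $\Fn(\K)=\Fn(\overline{\K})$.

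\emph{One-variable formulas} are built from atoms $P_i(x)$ using $\lang$, $(\forall x)$, and $(\exists x)$. \emph{Modal formulas} are built from propositional variables using $\lang$, $\bo$, and $\di$, and $(-)^\ast$ denotes the obvious translation of the former into the latter. A \emph{$\alg C$-structure} interprets each $P_i$ as a map from a fixed non-empty set to $C$. Connectives are computed pointwise and quantifiers as meets and joins, which are required to exist for all one-variable formulas. For a set $T\cup\{\ep\}$ of equations between one-variable formulas, $T\fosc{\K}\ep$ means that $\ep$ holds in every structure over a member of $\K$ in which $T$ holds. Writing $\vDash_{\U}$ for equational consequence in a class $\U$, we have the following reformulation.

\begin{proposition}[{\cite[Section~3]{CMT24}}]\label{p:translation}
$T\fosc{\K}\ep$ if and only if $T^\ast\vDash_{\Fn(\K)}\ep^\ast$.
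\end{proposition}

\section{A General Representation Theorem}\label{s:general}

A \emph{clause} $\Sigma\seq\Delta$ is a pair of finite sets of equations. It is satisfied by an evaluation if some member of $\Sigma$ fails or some member of $\Delta$ holds. Throughout this section, $\K$ is a universal class of $\lang$-lattices, that is, the class of all $\lang$-algebras satisfying some fixed set $\mathrm{Ax}$ of clauses. Examples include every variety of $\lang$-lattices and the class of its totally ordered members.

We assume an unlimited supply of propositional variables and of new symbols $r,r',\dots$, called \emph{letters}, which play the role of nullary predicates. An \emph{extended formula} is built from modal formulas and letters using only the operations of $\lang$. It is \emph{closed} if every occurrence of a propositional variable lies in the scope of a modality. Note that letters never occur in the scope of a modality.

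The calculus $\mathsf M(\K)$ derives clauses of equations between extended formulas. Its axioms are:
\begin{enumerate}
\item[(A1)] $\ep\seq\ep$, and the clauses stating that $\eq$ is reflexive, symmetric, transitive, compatible with the operations of $\lang$, and, on modal formulas, compatible with $\bo$ and $\di$;
\item[(A2)] ${}\seq\ep$, for each instance $\ep$ by modal formulas of a defining equation of m-$\lang$-lattices, including the lattice equations;
\item[(A3)] the instances by closed formulas of the clauses in $\mathrm{Ax}$;
\item[(A4)] $\gamma\le\alpha\seq\gamma\le\bo\alpha$ and $\alpha\le\gamma\seq\di\alpha\le\gamma$, for $\gamma$ closed and $\alpha$ modal.
\end{enumerate}
Its rules are weakening, cut, and substitution:
\[
\frac{\Sigma\seq\Delta}{\Sigma,\Sigma'\seq\Delta,\Delta'}\qquad\quad
\frac{\Sigma\seq\ep,\Delta\qquad\Sigma,\ep\seq\Delta}{\Sigma\seq\Delta}\qquad\quad
\frac{\Sigma,\Gamma\seq\ep,\Delta}{\Sigma,\sigma\Gamma\seq\sigma\ep,\Delta}\ (\textsc{sub}).
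\]
In (\textsc{sub}), all formulas in $\Gamma\cup\{\ep\}$ must be closed, and $\sigma$ replaces some letters \emph{not occurring in $\Sigma\cup\Delta$} by modal formulas. Substituting modal formulas for propositional variables preserves closedness and introduces no letters, so it sends derivations to derivations.

\begin{example}\label{e:separation}
Suppose that $\K$ satisfies $s(\bar x,\bar y)\le t(\bar y,\bar z)$, where $\bar x,\bar y,\bar z$ are disjoint, and include this equation in $\mathrm{Ax}$. Then $s(\bar r,\bo\bar q)\le t(\bo\bar q,\bar r')$ is an axiom. Using (\textsc{sub}) on $\bar r$, and then (A4), we obtain $\di s(\bar p,\bo\bar q)\le t(\bo\bar q,\bar r')$. Both sides are again closed, so we may use (\textsc{sub}) on $\bar r'$, and then (A4), to derive
\begin{equation}\label{e:sep}
\di s(\bar p,\bo\bar q)\le\bo t(\bo\bar q,\bar p').
\end{equation}
\end{example}

\begin{lemma}\label{l:sound}
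Every $\K$-functional algebra satisfies all letter-free clauses derivable in $\mathsf M(\K)$.
\end{lemma}
\begin{proof}
Regard $\alg A\in\Fn(\K)$ as an algebra of functions from $W$ to $\alg C\in\K$. An \emph{interpretation} sends propositional variables to elements of $A$ and letters to arbitrary constant functions in $C^W$. Each extended formula then has a value in $C^W$, which is constant if the formula is closed. We show that every derivable clause is satisfied by every interpretation. This is clear for (A1) and (A2), follows from $\alg C\in\K$ for (A3), and follows from~\eqref{e:functional} for (A4). Weakening and cut preserve the property.

For (\textsc{sub}), suppose that an interpretation refutes the conclusion, and choose $w\in W$ at which the two sides of $\sigma\ep$ differ. Reinterpret each replaced letter $r$ as the constant function whose value is that of $\sigma r$ at $w$. The new value of any closed formula $\gamma$ is then the old value of $\sigma\gamma$ at $w$. So $\Gamma$ holds and $\ep$ fails. Since $\Sigma$ and $\Delta$ are unaffected, the premise is refuted.
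\end{proof}

Call a pair $\langle\Sigma,\Delta\rangle$ of sets of equations \emph{consistent} if no clause $\Sigma'\seq\Delta'$ with $\Sigma'\subseteq\Sigma$ and $\Delta'\subseteq\Delta$ is derivable. Call it \emph{saturated} over given sets of variables and letters if, in addition, $\Sigma\cup\Delta$ is the set of all equations in these variables and letters. By weakening and cut, any equation can be added consistently to one side of a consistent pair. Hence, by Zorn's lemma, consistent pairs extend to saturated ones. In a saturated pair, $\Sigma\cap\Delta=\emptyset$, and if a derivable clause in the given symbols has all its premises in $\Sigma$, then it has a conclusion in $\Sigma$.

\begin{theorem}\label{t:main}
Let $\K$ be any universal class of $\lang$-lattices. An m-$\lang$-lattice is $\K$-functional if and only if it satisfies all letter-free clauses derivable in $\mathsf M(\K)$.
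\end{theorem}
\begin{proof}
One direction is Lemma~\ref{l:sound}. For the other, suppose that $\alg A$ satisfies these clauses. Then $\bo\alg A\in\K$ by (A3). This settles the case where $\alg A$ is trivial, so assume that it is not.

Take a variable $p_a$ for each $a\in A$. Let $\Sigma_0$ and $\Delta_0$ consist of the letter-free equations in these variables that hold and fail, respectively, under the evaluation $p_a\mapsto a$. By assumption, this pair is saturated over the set of letters $R_0:=\emptyset$. We construct increasing sequences of sets of letters $R_n$ and of pairs $\langle\Sigma_n,\Delta_n\rangle$ saturated over $R_n$, keeping the variables fixed.

Given $\langle\Sigma_n,\Delta_n\rangle$, let $W_n:=\{n\}\times\Delta_n$. For each $w=\langle n,\delta\rangle\in W_n$, take new letters $r^w_a$ ($a\in A$), and let $\Gamma_w$ consist of all equations
\[
{\star}(r^w_{a_1},\dots,r^w_{a_k})\eq r^w_{{\star}(a_1,\dots,a_k)}\quad({\star}\in\lang),\qquad r^w_{\bo a}\eq\bo p_a,\qquad r^w_{\di a}\eq\di p_a.
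\]
Let $\ep_w$ result from $\delta$ by replacing each occurrence of a variable $p_a$ outside the scope of a modality by $r^w_a$. All formulas in $\Gamma_w\cup\{\ep_w\}$ are closed, and the substitution $\sigma_w\colon r^w_a\mapsto p_a$ satisfies $\sigma_w\Gamma_w\subseteq\Sigma_0$ and $\sigma_w\ep_w=\delta$. We claim that
\[
\Big\langle\,\Sigma_n\cup\bigcup_{w\in W_n}\Gamma_w,\ \ \Delta_n\cup\{\ep_w\mid w\in W_n\}\Big\rangle
\]
is consistent. Otherwise, using weakening, there is a derivable clause
\[
\Sigma',\Gamma'_1,\dots,\Gamma'_m\seq\ep_{w_1},\dots,\ep_{w_m},\Delta'
\]
with $w_1,\dots,w_m\in W_n$ distinct, $\Gamma'_i\subseteq\Gamma_{w_i}$, $\Sigma'\subseteq\Sigma_n$, and $\Delta'\subseteq\Delta_n$. The letters $r^{w_i}_a$ occur only in $\Gamma'_i$ and $\ep_{w_i}$. We may therefore apply (\textsc{sub}) with $\sigma_{w_1},\dots,\sigma_{w_m}$ in turn. The resulting clause has its premises in $\Sigma_n$ and its conclusions in $\Delta_n$, a contradiction. So let $R_{n+1}$ consist of $R_n$ and the new letters, and extend the displayed pair to a pair $\langle\Sigma_{n+1},\Delta_{n+1}\rangle$ saturated over $R_{n+1}$.

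Let $R$, $\Sigma$, $\Delta$, and $W$ be the unions of the respective sequences. Then $\langle\Sigma,\Delta\rangle$ is saturated over $R$. By (A1), $\Sigma$ determines a congruence on the $\lang$-algebra of closed formulas in these symbols. By (A3), the quotient $\alg C$ belongs to $\K$. Writing $[\gamma]$ for the class of $\gamma$, define
\[
h_w\colon A\to C;\quad a\mapsto[r^w_a]\qquad(w\in W).
\]
Since $\Gamma_w\subseteq\Sigma$, each $h_w$ is an $\lang$-homomorphism with $h_w(\bo a)=[\bo p_a]$ and $h_w(\di a)=[\di p_a]$. If $a\ne b$, then $w:=\langle 0,p_a\eq p_b\rangle\in W$, and $\ep_w\in\Delta$ gives $h_w(a)\ne h_w(b)$. In particular, $W\ne\emptyset$.

It remains to check~\eqref{e:functional}. For each $w\in W$, we have $[\bo p_a]=h_w(\bo a)\le h_w(a)$. Suppose that $[\gamma]\not\le[\bo p_a]$. By (A4), the equation $\gamma\le p_a$ is not in $\Sigma$, so it lies in some $\Delta_n$. For $w:=\langle n,\gamma\le p_a\rangle$, the equation $\ep_w\in\Delta$ is $\gamma\le r^w_a$, and hence $[\gamma]\not\le h_w(a)$. Thus $[\bo p_a]$ is the meet of the elements $h_w(a)$. The argument for $\di$ is dual.
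\end{proof}

\begin{corollary}\label{c:main}
For any universal class $\K$ of $\lang$-lattices, $T\fosc{\K}\ep$ if and only if $T_0^\ast\seq\ep^\ast$ is derivable in $\mathsf M(\K)$ for some finite $T_0\subseteq T$. If $\K$ admits regular completions, the same holds for $\fosc{\overline{\K}}$.
\end{corollary}
\begin{proof}
The right-to-left direction follows from Lemma~\ref{l:sound} and Proposition~\ref{p:translation}. If there is no such $T_0$, extend $\langle T^\ast,\{\ep^\ast\}\rangle$ to a letter-free saturated pair $\langle\Sigma,\Delta\rangle$. By (A1) and (A2), the modal formulas modulo $\Sigma$ form an m-$\lang$-lattice. It satisfies all derivable letter-free clauses, since these are closed under substitution, and so is $\K$-functional by Theorem~\ref{t:main}. The quotient map satisfies $T^\ast$ but not $\ep^\ast$. The last claim holds because in that case $\Fn(\K)=\Fn(\overline{\K})$.
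\end{proof}

\section{A Criterion for Functionality}\label{s:criterion}

In this section, we consider when the equations defining $\mV$ already suffice. Let $\alg A_0$ be a common subalgebra of $\alg A_1$ and $\alg A_2$. A \emph{superamalgam} of $\alg A_1$ and $\alg A_2$ over $\alg A_0$ consists of an algebra $\alg C$ and embeddings $g_i\colon\alg A_i\to\alg C$ that agree on $A_0$ and satisfy, for $\{i,j\}=\{1,2\}$,
\[
g_i(a)\le g_j(b)\quad\Longrightarrow\quad a\le c\text{ in }\alg A_i\text{ and }c\le b\text{ in }\alg A_j\text{ for some }c\in A_0.
\]
The \emph{superamalgamation property} for an isomorphism-closed class $\K$ requires a superamalgam in $\K$ whenever $\alg A_0,\alg A_1,\alg A_2\in\K$. We say that $\K$ has the \emph{symmetric superamalgamation property} if this is required only for $\alg A_1=\alg A_2$. This is an order-theoretic analogue of strong surjectivity of epimorphisms (see, e.g.,~\cite{Mak01}).

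The next proof is a small modification of the construction in~\cite{BH02,CMT22}. Instead of attaching one copy of the given algebra at each step, we double everything built so far.

\begin{theorem}\label{t:sufficient}
Let $\K$ be a class of $\lang$-lattices that is closed under subalgebras and direct limits and has the symmetric superamalgamation property. Then $\mK\subseteq\Fn(\K)$. If $\K$ also admits regular completions, then $\mK\subseteq\Fn(\overline{\K})$.
\end{theorem}
\begin{proof}
Let $\alg B_0$ be the $\lang$-reduct of $\alg A\in\mK$. Given $\alg B_n$, choose a superamalgam $\alg B_{n+1}\in\K$ of $\alg B_n$ with itself over $\bo\alg A$. We may assume that one of its embeddings is an inclusion. The other, $g_n$, then fixes $\bo A$ pointwise. Let $\alg C\in\K$ be the union of this chain, and let $h_n$ be the restriction of $g_n$ to $A$.

For $a\in A$, we have $\bo a=h_n(\bo a)\le h_n(a)$ for all $n$. Let $d\in C$ be any lower bound of the elements $h_n(a)$, say $d\in B_m$. Since $d\le g_m(a)$, there is $c\in\bo A$ with $d\le c\le a$, and so $d\le\bo a$. This and the dual argument give~\eqref{e:functional}.
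\end{proof}

\begin{example}\label{e:strict}
The symmetric property does not even imply amalgamation. Let $\V$ be the variety of Boolean algebras with additional operations $f,g,t$ satisfying
\[
t(x,y,x,y)\eq1\quad\text{and}\quad t(x,y,f(x),g(y))\eq0.
\]
In a non-trivial member, $f$ and $g$ cannot both have fixed points. Let $t_0$ be the operation with value $1$ on tuples $\langle x,y,x,y\rangle$ and value $0$ on all others.

Given a non-trivial $\alg A\in\V$ with subalgebra $\alg A_0$, take a Boolean superamalgam of $\alg A$ with itself over $\alg A_0$ (see~\cite{Mak77}). The two copies of $A$ meet exactly in $A_0$, so their operations are compatible. Where they are still undefined, let $f$ and $g$ take the value $0$ and let $t$ agree with $t_0$. One of $f,g$ still has no fixed point, so the result lies in $\V$. Extending the operations in the same way to the MacNeille completion shows that $\V$ admits regular completions. Hence both conclusions of Theorem~\ref{t:sufficient} apply to $\V$.

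Now equip the four-element Boolean algebra with $t_0$, let $g$ be complementation, and let $f$ fix the atoms and swap $0$ and $1$. This algebra and the one obtained by exchanging $f$ and $g$ share their two-element subalgebra, but have no common extension in $\V$. So the representation theorems of~\cite{CMT22,CMT24} do not apply to $\V$.
\end{example}

For the converse, we need to make a subalgebra relatively complete without creating interpolants. Call a variety $\V$ \emph{bounded} if the least and greatest elements of its members exist and are named by constants. A bounded variety is \emph{canonical} if each operation preserves or reverses order in each argument and $\V$ is closed under canonical extensions $\alg A\mapsto\alg A^\delta$, for a fixed choice of lower or upper extension of each operation. We use the following facts from~\cite{GH01}:
\begin{itemize}
\item $\alg A^\delta$ is a complete extension of $\alg A$, and each of its elements is a meet of joins of elements of $A$;
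\item (compactness) if $X,Y\subseteq A$ and $\bigwedge X\le\bigvee Y$ in $\alg A^\delta$, then this holds for some finite subsets of $X$ and $Y$;
\item for such operations, an embedding $\alg A_0\to\alg A$ extends to an embedding $\alg A_0^\delta\to\alg A^\delta$ preserving all meets and joins.
\end{itemize}
Let us call a bounded variety \emph{tame} if it is locally finite, or canonical, or all its operations are order-preserving.

\begin{lemma}\label{l:adjoints}
Let $\V$ be tame, let $\alg A\in\V$ be finitely generated with subalgebra $\alg A_0$, and let $a,b\in A$ be such that no $c\in A_0$ satisfies $a\le c\le b$. Then $\alg A$ is a subalgebra of the $\lang$-reduct of some $\alg B\in\mV$ with $A_0\subseteq\bo B$ and $\di a\not\le\bo b$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:rc}, it suffices to find an extension $\alg B\in\V$ of $\alg A$ with a relatively complete subalgebra $\alg B_0$ that includes $A_0$ and contains no $u$ with $a\le u\le b$. If $\V$ is locally finite, then $\alg A$ is finite and $A_0$ contains its bounds, so $\alg A$ and $\alg A_0$ will do.

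If $\V$ is canonical, let $\alg B:=\alg A^\delta$ and let $\alg B_0$ be the image of $\alg A_0^\delta$. This subalgebra is closed under all meets and joins and is therefore relatively complete. Suppose that $a\le u\le b$ with $u\in B_0$, and write $u$ as a meet of elements $\bigvee Y$ with $Y\subseteq A_0$. For each such $Y$, compactness gives $c\in A_0$ with $a\le c\le\bigvee Y$. Hence $\bigwedge\{c\in A_0\mid a\le c\}\le u\le b$. By compactness again, $a\le c\le b$ for some $c\in A_0$, a contradiction.

Finally, suppose that all operations are order-preserving. Let $\alg A'$ be the algebra of non-empty lattice ideals of $\alg A$, where
\[
{\star}(I_1,\dots,I_n):=\down\{{\star}(a_1,\dots,a_n)\mid a_i\in I_i\}.
\]
Since ideals are directed, this formula extends by induction to all terms, so $\alg A'\in\V$. We identify $x\in A$ with $\down x$. The ideals $\down D$, for non-empty directed $D\subseteq A_0$, form a subalgebra $\alg A'_0$ that includes $A_0$. Moreover:
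\begin{enumerate}
\item[(i)] Below each $I\in A'$ there is a greatest element of $A_0'$, namely $\down(I\cap A_0)$.
\item[(ii)] No element of $A'_0$ lies between $a$ and $b$, since $a\in\down D\subseteq\down b$ gives $a\le c\le b$ for some $c\in D$.
\item[(iii)] If $c$ is the greatest element of $A_0$ below $x\in A$, it is also the greatest such element of $A'_0$, since $D\subseteq\down x$ implies $D\subseteq\down c$. If $c$ is the least element of $A_0$ above $x$, it is also the least such element of $A'_0$, since $x\in\down D$ implies $c\in\down D$.
\end{enumerate}
This construction does not use finite generation. The dual construction, with filters, satisfies (ii), (iii), and the dual of (i). Apply the two alternately $\omega$ times, and let $\alg B$ and $\alg B_0$ be the unions of the resulting chains. Each element acquires its lower and upper approximations within two steps and keeps them by (iii). So $\alg B_0$ is relatively complete, and (ii) completes the proof.
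\end{proof}

\begin{theorem}\label{t:criterion}
The following are equivalent for any tame variety $\V$:
\begin{enumerate}
\item[\rm(1)] $\V$ has the symmetric superamalgamation property.
\item[\rm(2)] Every member of $\mV$ is $\V$-functional.
\item[\rm(3)] For all $T$ and $\ep$, $T\fosc{\V}\ep$ if and only if $T^\ast\vDash_{\mV}\ep^\ast$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{t:sufficient} and Proposition~\ref{p:translation} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3), and let $\alg A_0$ be a subalgebra of $\alg A\in\V$. Let $Z$ be the set of pairs $\langle a,b\rangle\in A^2$ for which no $c\in A_0$ satisfies $a\le c\le b$. We claim that for each $z=\langle a,b\rangle\in Z$ there are $\alg C_z\in\V$ and homomorphisms $k_z,l_z\colon\alg A\to\alg C_z$ that agree on $A_0$ and satisfy $k_z(a)\not\le l_z(b)$.

Suppose not. Take variables $p_x,p'_x$ ($x\in A$), all distinct except that $p'_x=p_x$ for $x\in A_0$. By the compactness theorem, there is a finite set $\Gamma$ of equations of the form ${\star}(p_{x_1},\dots,p_{x_n})\eq p_{{\star}(x_1,\dots,x_n)}$ such that
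\[
\Gamma\cup\Gamma'\vDash_{\V}p_a\le p'_b,
\]
where $\Gamma'$ is the primed copy of $\Gamma$. Let $X$ consist of $a$, $b$, and the indices occurring in $\Gamma$. Then
\begin{equation}\label{e:quasi}
\Gamma\cup\{p_x\eq\bo p_x\mid x\in X\cap A_0\}\vDash_{\Fn(\V)}\di p_a\le\bo p_b.
\end{equation}
Indeed, suppose that functions $f_x$ ($x\in X$) on $W$ satisfy these premises. For any $u,w\in W$, the assignment $p_x\mapsto f_x(u)$, $p'_x\mapsto f_x(w)$ is well defined and satisfies $\Gamma\cup\Gamma'$, so $f_a(u)\le f_b(w)$. By (3), the consequence~\eqref{e:quasi} holds also in $\mV$. Now apply Lemma~\ref{l:adjoints} to the subalgebra generated by $X$ and its intersection with $A_0$. In the resulting member of $\mV$, the evaluation $p_x\mapsto x$ refutes this consequence. The claim follows.

Let $\alg C:=\alg A\times\prod_{z\in Z}\alg C_z^2$, and define
\[
g_1(x):=\langle x,\langle k_z(x),l_z(x)\rangle_{z\in Z}\rangle,\qquad g_2(x):=\langle x,\langle l_z(x),k_z(x)\rangle_{z\in Z}\rangle.
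\]
These embeddings agree on $A_0$. For $\langle a,b\rangle\in Z$, we have both $g_1(a)\not\le g_2(b)$ and $g_2(a)\not\le g_1(b)$. Hence they form a superamalgam.
\end{proof}

\begin{example}
The variety $\V$ of bounded distributive lattices is tame. Homomorphisms from the four-element Boolean lattice into a member of $\V$ that agree on a three-element subalgebra are equal, as complements are unique. So (1) fails, and $\mV$ does not axiomatize the one-variable fragment.
\end{example}

\section{Applications to Substructural Logics}\label{s:substructural}

We now let $\lang=\{\land,\lor,\cdot,\to,\zr,\ut\}$. An \emph{\FLe-algebra} is an $\lang$-lattice in which $\cdot$ is a commutative monoid operation with unit $\ut$ and $ab\le c\iff a\le b\to c$. It is an \emph{\FLew-algebra} if it satisfies $\zr\le x\le\ut$, and \emph{semilinear} if it is a subdirect product of chains. The semilinear \FLew-algebras form the variety $\mathcal{MTL}$, and first-order $\mathsf{MTL}$ is interpreted over its totally ordered members, the \emph{MTL-chains}.

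A variety $\V$ of \FLe-algebras has \emph{Craig interpolation} if, whenever it satisfies $s(\bar x,\bar y)\le t(\bar y,\bar z)$ with $\bar x,\bar y,\bar z$ disjoint, it satisfies $s\le u\le t$ for some term $u(\bar y)$. This is equivalent to the superamalgamation property~\cite{GJKO07,KO10}.

\begin{corollary}\label{c:craig}
Let $\V$ be a canonical or locally finite variety of \FLew-algebras. Then $\mV=\Fn(\V)$ if and only if these classes satisfy the same equations, if and only if $\V$ has Craig interpolation.
\end{corollary}
\begin{proof}
Craig interpolation gives $\mV=\Fn(\V)$ by Theorem~\ref{t:sufficient}. Suppose that a valid equation $s(\bar x,\bar y)\le t(\bar y,\bar z)$ has no interpolant. Apply Lemma~\ref{l:adjoints} to the free algebra on $\bar x,\bar y,\bar z$, the subalgebra generated by $\bar y$, and the elements $s,t$. We obtain a member of $\mV$ refuting~\eqref{e:sep}, which holds in $\Fn(\V)$ by Lemma~\ref{l:sound}.
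\end{proof}

\begin{example}
Without commutativity, Craig interpolation is not enough. The Full Lambek calculus, with or without weakening, has Craig interpolation~\cite{GJKO07}. Its functional algebras satisfy
\begin{equation}\label{e:FL}
p\cdot\di p\cdot p\ \le\ \di\big(\di(p\cdot\di p\cdot p)\land(\di p\cdot p\cdot\di p)\big).
\end{equation}
Indeed, $p(v)p(w)p(v)$ lies below both $\di(p\cdot\di p\cdot p)$ and $\di p\cdot p(w)\cdot\di p$, hence below the right-hand side, and multiplication preserves the join over $w$. Now consider the eleven-element lattice
\[
1>b>a>bb>\{ab,ba\}>aa>t>\{c,d\}>0,
\]
where braces enclose incomparable elements. Multiply by concatenating words in $a,b$, with unit $1$, setting words of length at least four equal to $0$ and
\[
aaa=0,\qquad aba=c,\qquad aab=baa=bab=d,\qquad abb=bba=bbb=t.
\]
This product is associative and order-preserving and has $0$ as a zero. It distributes over the two non-trivial joins $ab\lor ba=bb$ and $c\lor d=t$, so it has both residuals. The chain $A_0:=\{1,b,bb,t,c,0\}$ is a submonoid, with upper approximations $\di a=b$, $\di(aa)=\di(ab)=\di(ba)=bb$, and $\di d=t$. The displayed products give $\di(xz)=(\di x)z$ and $\di(zx)=z\di x$ for $z\in A_0$, so $A_0$ is also closed under the residuals. By Lemma~\ref{l:rc}, we obtain an m-lattice expansion of an integral FL-algebra. For $p=a$, the two sides of~\eqref{e:FL} are $c$ and $\di(c\land d)=0$.
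\end{example}

We show next that for \FLe-algebras with regular completions, both letters and clauses can be eliminated from the calculus. Consider the following rule on valid equations, where $t$ is an $\lang$-term and $q_1,\dots,q_n$ are distinct variables not occurring in the modal formulas $\alpha_1,\dots,\alpha_m$:
\[
\frac{\ut\le t(\bo q_1,\dots,\bo q_n,\bo\alpha_1,\dots,\bo\alpha_m)}{\ut\le t(q_1,\dots,q_n,\bo\alpha_1,\dots,\bo\alpha_m)}\ (\textsc{s}).
\]
Let $s\V$ be the variety defined by the least equational theory that contains that of $\mV$ and is closed under (\textsc{s}). Define $c\V$ in the same way, including also the \emph{constant domain} equation $\bo(\bo x\lor y)\eq\bo x\lor\bo y$. We need the following version of the usual description of congruences of \FLe-algebras.

\begin{lemma}\label{l:cong}
Let $\V$ be a variety of \FLe-algebras and let $\alg A\in\mV$.
\begin{enumerate}
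\item[\rm(a)] For each submonoid $M$ of $\{c\in\bo A\mid c\le\ut\}$, there is a quotient $\alg A/M$ of $\alg A$ in which $\ut\le[a]$ holds exactly when $c\le a$ for some $c\in M$.
\item[\rm(b)] If $\V$ is semilinear, $d\in\bo A$, and $\ut\not\le d$, then $\alg A$ has a quotient $\alg B$ in which $\ut\not\le[d]$ and $\bo\alg B$ is a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Identify $a$ and $b$ if $ca\le b$ and $cb\le a$ for some $c\in M$. This is a congruence of the \FLe-reduct with the stated property (see~\cite{GJKO07}). If $ca\le b$, then $c\cdot\bo a\le b$ and $a\le c\to\di b$. Since $c\cdot\bo a$ and $c\to\di b$ lie in $\bo A$, we get $c\cdot\bo a\le\bo b$ and $c\cdot\di a\le\di b$. So the congruence respects $\bo$ and $\di$.

(b) Choose a homomorphism $g$ from $\bo\alg A$ onto a chain with $\ut\not\le g(d)$, and let $M:=\{c\in\bo A\mid c\le\ut,\ g(c)=\ut\}$. No member of $M$ lies below $d$. For $a,b\in\bo A$, one of $(a\to b)\land\ut$ and $(b\to a)\land\ut$ belongs to $M$. Hence $\alg A/M$ is as required.
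\end{proof}

\begin{theorem}\label{t:rule}
Let $\V$ be a variety of \FLe-algebras. Suppose that either {\rm(a)} $\K=\V$ and $\U=s\V$, or {\rm(b)} $\V$ is semilinear, $\K$ is the class of its chains, and $\U=c\V$. If $\K$ admits regular completions, then
\[
T\fosc{\overline{\K}}\ep\quad\Longleftrightarrow\quad T^\ast\vDash_{\U}\ep^\ast.
\]
\end{theorem}
\begin{proof}
The equations valid in a full functional algebra are closed under (\textsc{s}). To verify the conclusion at a point $w$, apply the premise with each $q_i$ reinterpreted as the constant function with value $q_i(w)$. Full functional algebras over chains also satisfy the constant domain equation. Hence $\Fn(\K)=\Fn(\overline{\K})\subseteq\U$.

Let $\U':=\{\alg A\in\U\mid\bo\alg A\in\K\}$. For an equation $\zeta=(\alpha\eq\beta)$, put $\zeta^\sharp:=(\alpha\to\beta)\land(\beta\to\alpha)$. Then $\zeta$, $\ut\le\zeta^\sharp$, and $\ut\le\bo\zeta^\sharp$ are equivalent in $\mV$. Every member of $\U$ is a subdirect product of members of $\U'$, trivially in case (a) and by Lemma~\ref{l:cong}(b) in case (b). So it suffices to prove $\U'\subseteq\Fn(\K)$. By Theorem~\ref{t:main}, this follows if every clause derivable in $\mathsf M(\K)$ holds in $\U'$ when each letter $r$ is read as $\bo q_r$, for distinct new variables $q_r$. Closed formulas then take values in $\bo A$, so only (\textsc{sub}) needs attention.

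Suppose that its premise $\Sigma,\Gamma\seq\ep,\Delta$ holds in $\U'$, and let
\[
\pi:=\ut\land\bigwedge_{\zeta\in\Sigma}\bo\zeta^\sharp\land\bigwedge_{\zeta\in\Gamma}\zeta^\sharp,\qquad X:=\{\bo\zeta^\sharp\mid\zeta\in\Delta\}.
\]
In the free algebra $\alg F$ of $\U$, the elements $\pi$, $\ep^\sharp$, and those of $X$ lie in $\bo F$. Let $M$ consist of the powers of $\pi$. The natural evaluation in $\alg F/M$ satisfies $\Sigma\cup\Gamma$. In case (a), it therefore satisfies $\ut\le\xi$ for some $\xi\in X\cup\{\ep^\sharp\}$. In case (b), it satisfies $\ut\le\xi$ for $\xi:=\bigvee(X\cup\{\ep^\sharp\})$, since otherwise Lemma~\ref{l:cong}(b) gives a member of $\U'$ refuting the premise. In either case, $\U$ satisfies $\ut\le\pi^n\to\xi$ for some $n$.

The letters replaced by $\sigma$ do not occur in $\Sigma\cup\Delta$, so the corresponding formulas $\bo q_r$ occur in $\pi^n\to\xi$ under no further modality. After rewriting outermost subformulas $\di\alpha$ as $\bo\di\alpha$, we can apply (\textsc{s}) and substitute $\sigma r$ for $q_r$. Thus $\U$ satisfies $(\sigma\pi)^n\le\sigma\xi$.

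Now take an evaluation in $\alg A\in\U'$ satisfying $\Sigma\cup\sigma\Gamma$. It gives $\sigma\pi$ the value $\ut$, so $\ut\le\sigma\xi$. In case (a), or if $X=\emptyset$, some member of $\{\sigma\ep\}\cup\Delta$ holds immediately. Otherwise, the constant domain equation yields
\[
\ut\le\bo\sigma\xi=\bo(\sigma\ep)^\sharp\lor\bigvee X,
\]
and the same conclusion follows because $\bo\alg A$ is a chain.
\end{proof}

The MacNeille completion of an MTL-chain is an MTL-chain (see~\cite{GJKO07}). We therefore obtain the following result.

\begin{corollary}\label{c:MTL}
Consequence in the one-variable fragment of first-order $\mathsf{MTL}$ corresponds to equational consequence in $c\mathcal{MTL}$.
\end{corollary}

\section{A Non-Finite Axiomatizability Theorem}\label{s:nonfinite}

In this section, we show that (\textsc{s}) cannot be replaced in Corollary~\ref{c:MTL} by finitely many axioms. We construct non-functional algebras whose subalgebras with few generators are functional. This strategy, and the use of graph colourings to carry it out, come from the theory of cylindric and relation algebras~\cite{Mon69,HH02}.

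For odd $n\ge3$, let $\tau_n:=(\cdots((p\to\bo q_1)\to\bo q_2)\cdots)\to\bo q_n$, and consider the equation
\[
(\kappa_n)\qquad\di(p\land\tau_n)\le\bo(p\lor\tau_n).
\]

\begin{lemma}\label{l:kleene}
If $\K$ is a class of semilinear \FLe-algebras, then $\Fn(\K)$ satisfies each $(\kappa_n)$.
\end{lemma}
\begin{proof}
Since $n$ is odd, $F(x):=(\cdots(x\to y_1)\cdots)\to y_n$ is order-reversing in $x$. In a chain, either $x\le z$ or $F(x)\le F(z)$. Hence $x\land F(x)\le z\lor F(z)$ holds in all semilinear \FLe-algebras. Now $(\kappa_n)$ is an instance of~\eqref{e:sep} for this variety, and Lemma~\ref{l:sound} applies.
\end{proof}

Let $E$ be the edge set of a graph without loops on $\{1,\dots,n\}$, and let $D$ be $\{0,1\}$, $\{0,\frac12,1\}$, or the real unit interval $\mathbb I$. Order each of the following sets lexicographically:
\begin{align*}
G&:=\{[i,s]\mid 1\le i\le n,\ s\in D\},\\
H&:=\{(2i-1,0,0)\mid1\le i\le n\}\cup\{(2i,m,b)\mid1\le i\le n,\ 2i\le m\le2n,\ b\in\{0,1\}\}.
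\end{align*}
Here $[i,s]$ is an ordered pair. Its \emph{level} $\ell[i,s]$ is $2i-1$ if $s=0$, and $2i$ otherwise. Form a chain by placing $H$ below $G$ and adding a top element $\ut$. Its least element is $\zr:=(1,0,0)$. Define a commutative product with unit $\ut$ by setting, for $x=[i,s]\le y=[j,t]$ in $G$,
\[
xy:=\begin{cases}
(2i-1,0,0)&\text{if }s=0,\\
(2i,\ell y,1)&\text{if }\{i,j\}\in E\text{ and }s+t>1,\\
(2i,\ell y,0)&\text{otherwise,}
\end{cases}
\]
and letting all other products of two elements below $\ut$ be $\zr$. The following lemma is verified in the appendix.

\begin{lemma}\label{l:chain}
This product defines a complete MTL-chain $\alg C(E,D)$. Here $x\to y=\ut$ if $x\le y$, and $\ut\to y=y$. If $\ut>x>y$, then $x\to y=[n,1]$, except when $x=[k,s]\in G$ and one of the following cases applies:
\[
\begin{array}{l|l|l}
y&\text{condition}&x\to y\\ \hline
(2i-1,0,0)&\ell x\ge2i&[i,0]\\
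(2i,m,b)&\ell x=2i&[j,1-s]\text{ if critical; otherwise the greatest element of level }m\\
(2i,m,b)&2i<\ell x\le m&[i,1-s]\text{ if critical; otherwise }[i,1]\\
(2i,m,b)&\ell x>m&[i,0]
\end{array}
\]
A case is \emph{critical} if $b=0$, $m=2j$, $\{i,j\}\in E$, and $\ell x\in\{2i,2j\}$.
\end{lemma}

Each choice of $D$ is closed under $s\mapsto1-s$, so the three algebras $\alg C(E,D)$ form a chain of subalgebras. Let $\alg B_E\in m\mathcal{MTL}$ be the finite algebra given by $\alg C(E,\{0,\frac12,1\})$ and its relatively complete subalgebra $\alg C(E,\{0,1\})$. Thus $\bo[i,\frac12]=[i,0]$ and $\di[i,\frac12]=[i,1]$, and the modalities fix all other elements.

\begin{lemma}\label{l:bipartite}
If $E$ is bipartite, then $\alg B_E$ is $\{\alg C(E,\mathbb I)\}$-functional.
\end{lemma}
\begin{proof}
Partition the vertices into sets $I$ and $J$ so that each edge meets both. For $0<w<1$, choose an order automorphism $\theta_w$ of $\mathbb I$ with $\theta_w(\frac12)=w$. Consider the order automorphism of $\alg C(E,\mathbb I)$ that fixes $H\cup\{\ut\}$ pointwise and sends
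\[
[i,s]\mapsto[i,\theta_w(s)]\quad(i\in I),\qquad[j,t]\mapsto[j,1-\theta_w(1-t)]\quad(j\in J).
\]
It preserves levels. It also preserves products, since $s+t>1$ if and only if $\theta_w(s)+1-\theta_w(1-t)>1$. As the residual is determined by the order and the product, the map is an automorphism of $\alg C(E,\mathbb I)$. Its restriction $h_w$ to $B_E$ fixes $\bo B_E$ pointwise. As $w$ varies, $h_w[k,\frac12]$ runs through all $[k,s]$ with $0<s<1$, whose meet and join are $[k,0]$ and $[k,1]$. Hence~\eqref{e:functional} holds.
\end{proof}

\begin{lemma}\label{l:cycle}
Let $n>2k+2$ be odd and let $E$ be the cycle $\{\{1,2\},\dots,\{n-1,n\},\{n,1\}\}$. Then $\alg B_E$ refutes $(\kappa_n)$, but each of its $k$-generated subalgebras is functional over a complete MTL-chain.
\end{lemma}
\begin{proof}
Let $d_i:=(2i,2i+2,0)$ for $i<n$, and $d_n:=(2,2n,0)$. These elements lie in $\bo B_E$, and the critical cases of Lemma~\ref{l:chain} give
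\[
[i,\tfrac12]\to d_i=[i+1,\tfrac12]\quad(i<n),\qquad[n,\tfrac12]\to d_n=[1,\tfrac12].
\]
Under $p\mapsto[1,\frac12]$ and $q_i\mapsto d_i$, the formula $\tau_n$ therefore has value $[1,\frac12]$, and $(\kappa_n)$ becomes the false inequality $[1,1]\le[1,0]$.

For the second claim, define the \emph{support} of $[i,s]$ and of $(2i-1,0,0)$ to be $\{i\}$, that of $(2i,m,b)$ to be $\{i,\lceil m/2\rceil\}$, and that of $\ut$ to be empty. Suppose that the arguments of a basic operation have supports contained in a set $S$. By the definitions and Lemma~\ref{l:chain}, its value has support contained in $S\cup\{1,n\}$ and depends on $E$ only through the edges contained in $S$.

The supports of $k$ elements cover at most $2k<n-2$ vertices, so they omit some $v\notin\{1,n\}$. Let $E'$ consist of the edges not containing $v$. By the previous paragraph, the elements whose supports omit $v$ form a common subalgebra of $\alg B_E$ and $\alg B_{E'}$. Since $E'$ is bipartite, Lemma~\ref{l:bipartite} applies.
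\end{proof}

\begin{theorem}\label{t:nonfinite}
Let $\K$ be any class of semilinear \FLe-algebras that contains the complete MTL-chains. For every $k\in\mathbb N$, some finite member of $m\mathcal{MTL}$ satisfies all clauses in at most $k$ variables that hold in $\Fn(\K)$, but refutes an equation that holds in $\Fn(\K)$. Hence no set of quasi-equations in finitely many variables that is sound for $\fosc{\K}$ entails all its valid equations, even relative to $m\mathcal{MTL}$.
\end{theorem}
\begin{proof}
Take $\alg B_E$ as in Lemma~\ref{l:cycle}. It refutes $(\kappa_n)$, which holds in $\Fn(\K)$ by Lemma~\ref{l:kleene}. A clause in at most $k$ variables that fails in $\alg B_E$ fails in a $k$-generated subalgebra, and this subalgebra belongs to $\Fn(\K)$.
\end{proof}

The theorem applies to the MTL-chains, to all totally ordered \FLe-algebras, and to the varieties that these classes generate. Reading a rule $\alpha_1,\dots,\alpha_m/\beta$ as the clause $\ut\le\alpha_1,\dots,\ut\le\alpha_m\seq\ut\le\beta$ gives the following consequence.

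\begin{corollary}
No finite set of axiom schemata and ordinary rule schemata that preserve truth in each structure axiomatizes the theorems of the one-variable fragment of first-order $\mathsf{MTL}$.
\end{corollary}

In particular, the constant domain equation and $\di x\cdot\di x\eq\di(x\cdot x)$, which suffice in the case of \L ukasiewicz logic~\cite{Rut59,CCDR21}, do not suffice for $\mathsf{MTL}$. We note that Wang, Wu, He, and She~\cite{WWHS} announce a completeness theorem for monadic $\mathsf{MTL}$ obtained via functional monadic MTL-algebras. By Theorem~\ref{t:nonfinite}, no finitely based variety of monadic MTL-algebras is generated by the functional algebras over MTL-chains in the sense of~\eqref{e:functional}, so their result cannot hold in that form.

\section{Concluding Remarks}

Corollary~\ref{c:main} axiomatizes the one-variable logic of every universal class of $\lang$-lattices, and Theorem~\ref{t:nonfinite} shows that a result of this generality needs either infinitely many axioms or a rule that is not a quasi-equation. Two limitations should be noted. First, we have proved that symmetric superamalgamation is necessary for $\mV=\Fn(\V)$ only when $\V$ is tame. We do not know whether Corollary~\ref{c:craig} holds for all varieties of \FLe-algebras. Second, if $\K$ does not admit regular completions, then our calculus axiomatizes $\fosc{\K}$, which may be weaker than $\fosc{\overline{\K}}$.

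It would also be useful to have an explicit equational basis for $c\mathcal{MTL}$. Any such basis must involve infinitely many variables and entail all the equations $(\kappa_n)$. We leave open whether the equational theory of this variety is decidable.

\appendix

\section{Proof of Lemma~\ref{l:chain}}

The underlying chain is a finite ordinal sum of complete chains and is therefore complete. A product of two elements below $\ut$ lies in $H$. Hence a product of three such elements is $\zr$ under either bracketing, and the product is associative.

For monotonicity, suppose first that $x\le x'$ and $z$ all lie in $G$. The first coordinate of $xz$ is $\min(\ell x,\ell z)$. If this number increases on passing to $x'$, then $xz<x'z$. If it is unchanged and odd, then $xz=x'z$. If it is unchanged and even, then either the second coordinate $\max(\ell x,\ell z)$ increases, or $\ell x=\ell x'$ and the third coordinate does not decrease. The cases involving $H\cup\{\ut\}$ follow because $xz\le z$ always holds, and $xz=\zr$ whenever one factor is in $H$ and the other is not $\ut$.

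It remains to compute $x\to y=\max\{z\mid xz\le y\}$. The cases $x\le y$ and $x=\ut$ are clear, so let $\ut>x>y$, which excludes $z=\ut$. If $y\in G$ or $x\in H$, then every $z<\ut$ qualifies and $x\to y=[n,1]$. So let $x=[k,s]\in G$ and $y\in H$. Since $x\cdot[1,0]=\zr$, we need only consider $z\in G$.

\medskip\noindent$\bullet$ $y=(2i-1,0,0)$: Here $xz\le y$ if and only if $\min(\ell x,\ell z)\le2i-1$. The greatest such $z$ is $[n,1]$ if $\ell x<2i$, and $[i,0]$ otherwise.

\medskip\noindent$\bullet$ $y=(2i,m,b)$ and $\ell x<2i$: Every $z\in G$ qualifies, so $x\to y=[n,1]$.

\medskip\noindent$\bullet$ $y=(2i,m,b)$ and $\ell x=2i$: Every $z$ of level less than $m$ qualifies, and none of level greater than $m$ does. An element $[j,t]$ of level $m$ fails exactly when $b=0$, $\{i,j\}\in E$, and $t>1-s$. This can happen only in the critical case, where the greatest qualifying element is $[j,1-s]$. Otherwise it is the greatest element of level $m$.

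\medskip\noindent$\bullet$ $y=(2i,m,b)$ and $2i<\ell x\le m$: Every $z$ of level less than $2i$ qualifies, and none of level greater than $2i$ does. An element $[i,t]$ of level $2i$ fails exactly when $\ell x=m$, $b=0$, $\{i,k\}\in E$, and $t>1-s$. Hence $x\to y$ is $[i,1-s]$ in the critical case, and $[i,1]$ otherwise.

\medskip\noindent$\bullet$ $y=(2i,m,b)$ and $\ell x>m$: Here $z$ qualifies exactly when $\ell z<2i$, so $x\to y=[i,0]$.\qed

\end{document}
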